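# An exact decomposition of partial strategyproofness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mennle and Seuken proved that an assignment mechanism is $r$-partially strategyproof for *some* $r>0$ if and only if it is swap monotonic and upper invariant. We give a decomposition for *each fixed* $r$. Three axioms on adjacent swaps suffice when $r^2+r^3\ge1$. For smaller $r$ we determine the unique minimal set of misreports that must be checked in addition. We also find the exact global guarantee implied by the swap constraints, which improves the known bound $r^2$ for every $r\in(0,1)$ and answers a question of Mennle and Seuken. As a complement, we compute the degree of strategyproofness of the probabilistic serial mechanism.

## 1. Definitions and previous results

A *setting* has $n$ agents and a set $M$ of $m\ge2$ objects with integer capacities $q_j\ge1$, where $n\le\sum_jq_j$. A mechanism maps profiles of strict orders on $M$ to feasible random assignments. Fixing one agent and the reports of the others gives a *rule* $g$, which maps that agent's report to a lottery on $M$. A mechanism has one of the properties below if all of its rules do.

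Write orders as $P=(j_1,\dots,j_m)$, best object first. For $r\in(0,1]$ let
$$C_r(P)=\{u\in\mathbb R_{\ge0}^M:\ u(j_{k+1})\le r\,u(j_k)\text{ for all }k<m\}.$$
The constraint $\mathrm{IC}_r(P,Q)$ says that $u\cdot(g(P)-g(Q))\ge0$ for all $u\in C_r(P)$. A rule is *$r$-partially strategyproof* ($r$-PSP) if $\mathrm{IC}_r(P,Q)$ holds for all $P,Q$. The largest such $r$ is its *degree of strategyproofness* $\rho$.

This agrees with the definition in [1], which uses strict utilities normalized by $u(j_m)=0$. Subtracting $u(j_m)$ maps $C_r(P)$ into itself and does not affect the inequality, and the strict utilities are dense among the normalized ones.

Define $w_r^{P,K}(j_k)=r^k$ for $k\le K$, and $w_r^{P,K}(j_k)=0$ for $k>K$. These vectors generate the cone $C_r(P)$, and those with $K\le m-1$ generate its normalized part. So, as observed in [1], $\mathrm{IC}_r(P,Q)$ is equivalent to
$$w_r^{P,K}\cdot(g(P)-g(Q))\ge0\tag{1}$$
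for all $K\le m-1$, and also to (1) for all $K\le m$.

The *distance* between two orders is the number of pairs they rank differently. A *lift of length $d$* moves one object up by $d$ places. A *swap* is a lift of length one. A rule is *$r$-local* if $\mathrm{IC}_r$ holds for every swap.

### What was known

The main theorems of Mennle and Seuken [1] use three axioms on swaps. *Swap monotonicity* says that a swap either changes nothing or strictly raises the probability of the promoted object. *Upper* and *lower invariance* say that it does not change the probabilities of objects above, respectively below, the swapped pair.

- Strategyproofness ($r=1$) is equivalent to the three axioms together [1, Theorem 1]. The proof uses a result of Carroll [3].
- Being $r$-PSP for some $r>0$ is equivalent to swap monotonicity and upper invariance [1, Theorem 2]. The proof uses a result of Cho [4].

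The best result I know for a fixed $r\in(0,1)$ is in the sequel [2]: every $r$-local mechanism is $r^2$-PSP, and no smaller exponent works for all $r$. Remark 1 of [2] leaves open the exact relation for fixed $r$.

## 2. New results

Consider a swap from $P=(j_1,\dots,j_m)$ to $Q$ that exchanges $a=j_k$ and $b=j_{k+1}$. Put
$$\delta=g(P)-g(Q),\qquad \alpha=\delta(a),\qquad\beta=-\delta(b),\qquad S_L=\sum_{l=2}^{L}r^l\delta(j_{k+l}).$$
Our axioms require the following for every swap.

- **(UI)** $\delta(j_l)=0$ for $l<k$.
- **(SM$_r$)** $\alpha,\beta\ge0$, $\ \alpha\ge r\beta$, and $\beta\ge r\alpha$.
- **(LI$_r$)** $r\beta-\alpha\le S_L\le\beta-r\alpha$ for $2\le L\le m-k$.

Call a lift of length $d\ge2$ *$r$-essential* if the lifted object is not the last one and
$$r^2+r^3+\dots+r^{d+1}<1.\tag{2}$$
Let $D(r)$ be the supremum of the $d\ge2$ satisfying (2), with $D(r)=1$ if there are none. Then $D(r)=1$ exactly when $r\ge r_*$, where $r_*\approx0.7549$ solves $r^2+r^3=1$. Also, $D(r)=\infty$ exactly when $r\le(\sqrt5-1)/2$.

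**Theorem 1 (exact decomposition).** Let $r\in(0,1]$. A rule is $r$-PSP if and only if it satisfies UI, SM$_r$, LI$_r$, and $\mathrm{IC}_r$ for every $r$-essential lift. In particular, if $r\ge r_*$ or $m\le3$, the three swap axioms alone characterize $r$-PSP.

**Theorem 2 (optimality).** Let $r\in(0,1)$ and let $P\to Q$ be an $r$-essential lift of length $d$. There is a rule $g$ with the following properties.

1. $\mathrm{IC}_r(P,Q)$ fails, and $\mathrm{IC}_r$ holds for every other ordered pair of reports.
2. For any two orders at distance less than $d$, some $r$-PSP rule agrees with $g$ on both.

Thus a set of constraints $\mathrm{IC}_r(P,Q)$ that contains all swaps characterizes $r$-PSP if and only if it contains every essential lift. By part 2, for $m\ge4$, any characterization by axioms on pairs of reports must involve pairs at distance at least $\min\{D(r),m-2\}$. So a bound on this distance that is independent of $m$ exists exactly when $r>(\sqrt5-1)/2$.

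**Theorem 3 (exact local-to-global bound).** Every $r$-local rule is $\varphi(r)$-PSP, where
$$\varphi(r)=\min\left\{r,\ \frac{2r^2}{1-r^2+\sqrt{(1-r^2)^2+4r^5}}\right\}.$$
For every $r\in(0,1]$ and $m\ge4$, some $r$-local rule has degree exactly $\varphi(r)$. Moreover, $\varphi(r)>r^2$ for $r<1$, and $\varphi(r)=r$ if and only if $r\ge r_*$.

This answers the question in [2]. It also corrects a remark made there without proof, that local and global $r$-partial strategyproofness can be equivalent only for $r\in\{0,1\}$.

The examples in Theorems 2 and 3 occur in every setting with $m$ objects. As in [1], give agent 1 the lottery $g(P_1)$ and share the remaining capacity evenly: each other agent gets $j$ with probability $(q_j-g_j(P_1))/(\sum_lq_l-1)$. This is feasible, and the other agents' reports have no effect.

**Both decompositions of [1] follow.** At $r=1$, SM$_r$ and LI$_r$ say that $\alpha=\beta\ge0$ and that lower invariance holds, which gives [1, Theorem 1].

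For [1, Theorem 2], suppose $g$ is upper invariant and swap monotonic. Then each swap has $\delta=0$ or $\alpha,\beta>0$. So SM$_r$ and LI$_r$ hold for small $r$, and Theorem 3 applies by Lemma 1 below. Conversely, under our axioms $\beta=0$ forces $\alpha=0$ and all $S_L=0$, and hence $\delta=0$.

Section 5 contains further results on the two mechanisms studied in [1].

## 3. Sufficiency

**Lemma 1.** A rule is $r$-local if and only if it satisfies UI, SM$_r$ and LI$_r$.

*Proof.* Write (1) for a swap and for its reverse. For $K<k$, the two inequalities say that $\sum_{l\le K}r^l\delta(j_l)=0$, and these equations together are UI. Given UI, the case $K=k$ says that $\alpha,\beta\ge0$. The case $K=k+1$ says that $\alpha\ge r\beta$ and $\beta\ge r\alpha$. The case $K=k+L$ says that $\alpha-r\beta+S_L\ge0$ and $\beta-r\alpha-S_L\ge0$. ∎

The next lemma uses the sorting path that [2] calls the canonical transition.

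**Lemma 2.** If $g$ satisfies UI and $\mathrm{IC}_s$ for every lift, then $g$ is $s$-PSP.

*Proof.* Fix $P$, $Q$ and $u\in C_s(P)$. Let $R_k$ list the first $k$ objects of $Q$ and then the remaining objects in the order of $P$. So $R_0=P$ and $R_m=Q$.

Either $R_k=R_{k-1}$, or $R_k$ arises from $R_{k-1}$ by a lift to position $k$. By UI, $g(R_{k-1})-g(R_k)$ vanishes on the first $k-1$ objects. The other objects of $R_{k-1}$ appear in the order of $P$, so suitably raising $u$ on the first $k-1$ objects gives a member of $C_s(R_{k-1})$. Therefore $u\cdot(g(R_{k-1})-g(R_k))\ge0$. Sum over $k$. ∎

**Lemma 3.** Let $g$ be $r$-local, let $0<s\le r$, and let $u\in C_s(P)$. Let $P_\nu$ be obtained from $P=P_0$ by lifting a fixed object $b$ by $\nu$ places. Then $u\cdot g(P_{\nu-1})\ge u\cdot g(P_\nu)$ if $\nu=1$, or if $\nu\ge2$ and
$$F_\nu(s):=1-\frac{1-r^2}{r^2}\,s-rs^\nu\ \ge0 .$$

*Proof.* For $\nu=1$, use $C_s(P)\subseteq C_r(P)$.

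Let $\nu\ge2$, and use the notation $a,\delta,\alpha,\beta,S_L$ for the swap $P_{\nu-1}\to P_\nu$. Let $c_2,c_3,\dots$ be the objects below the swapped pair, in order. They appear in the order of $P$, and $c_2$ immediately follows $a$ in $P$. So the numbers $\lambda_l=u(c_l)/r^l$ are nonnegative and nonincreasing, and $\lambda_2\le s\,u(a)/r^2$. Append a final zero to this sequence. Summation by parts and LI$_r$ give
$$\sum_lu(c_l)\delta(c_l)=\sum_L(\lambda_L-\lambda_{L+1})S_L\ge-\lambda_2(\alpha-r\beta).$$
We also have $u(b)\le s^\nu u(a)$, $\beta\ge0$ and $\alpha-r\beta\ge0$. With UI, this yields
$$u\cdot\delta\ge u(a)\Big[\alpha-s^\nu\beta-\frac s{r^2}(\alpha-r\beta)\Big].$$
The coefficient of $\beta$ in the bracket is $s/r-s^\nu\ge0$. Using $\beta\ge r\alpha$, we obtain $u\cdot\delta\ge u(a)\,\alpha\,F_\nu(s)\ge0$. ∎

**Proof of Theorem 1.** Necessity follows from Lemma 1. For sufficiency, Lemmas 1 and 2 reduce the task to checking $\mathrm{IC}_r$ for all lifts. We use the identity
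$$F_\nu(r)=\frac{1-r}{r}\,\big(r^2+\dots+r^{\nu+1}-1\big).\tag{3}$$

First suppose the lifted object is not last. Lifts of length at most $D(r)$ are covered by hypothesis. A longer lift consists of a lift of length $D(r)$ followed by steps with $\nu>D(r)$. By (3) and Lemma 3, none of these steps raises expected utility.

Now let $P=(\dots,c,b)$, and let $Q$ lift $b$ by $d\ge2$ places. Put $P'=(\dots,b,c)$. We already know $\mathrm{IC}_r(P,P')$ and $\mathrm{IC}_r(P',Q)$. Given $u\in C_r(P)$, set $v(b)=0$ and $v(j)=u(j)-u(c)$ for $j\ne b$. Then $v\in C_r(P)\cap C_r(P')$, so $v\cdot(g(P)-g(Q))\ge0$. Since lotteries sum to one,
$$u\cdot(g(P)-g(Q))=v\cdot(g(P)-g(Q))+\big(u(c)-u(b)\big)\big(g_b(Q)-g_b(P)\big).$$
The last term is nonnegative, because $\beta\ge0$ at each step of the lift. ∎

**Proof of Theorem 3, except sharpness.** The second entry in the definition of $\varphi(r)$ is the positive root of $F_2$, and $F_2$ is decreasing on $[0,\infty)$. For $s=\varphi(r)$ and $\nu\ge2$ we therefore have $F_\nu(s)\ge F_2(s)\ge0$. Lemmas 2 and 3 show that $g$ is $s$-PSP.

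For $r<1$ we have $F_2(r^2)=r^2-r^5>0$, so $\varphi(r)>r^2$. By (3), $\varphi(r)=r$ exactly when $r\ge r_*$. ∎

## 4. The extremal rules

One construction proves both Theorem 2 and the sharpness in Theorem 3. We take a strategyproof rule that ignores one lift, and we perturb it.

Fix $r\in(0,1)$ and integers $k\ge1$, $d\ge2$ with $k+d\le m-1$. Name the objects so that the lift is
$$P=(x_1,\dots,x_{k+d-1},b,x_{k+d},\dots,x_{m-1})\ \longrightarrow\ Q=(x_1,\dots,x_{k-1},b,x_k,\dots,x_{m-1}).$$
Let $E$ consist of all pairs of objects except the $d$ pairs $\{b,x_l\}$ with $k\le l\le k+d-1$. Let $G(R)$ be the lottery that draws a pair uniformly from $E$ and awards the object that $R$ ranks higher. Then $G(P)=G(Q)$.

For an order $R$, define:

- $R^-$, the order $R$ with $b$ deleted;
- $z(R)$, the last object of $R^-$;
- $t(R)$, the length of the longest common initial segment of $R^-$ and $(x_1,\dots,x_{m-1})$.

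Set $\eta_k=-1$ and $\eta_{m-1}=0$, and let $\eta_{k+1},\dots,\eta_{m-2}\ge0$ be parameters. Writing $e_j$ for unit vectors, define
$$h(R)=\begin{cases}0&\text{if }t(R)<k,\\ -r\,(e_b-e_{z(R)})&\text{if }t(R)\ge k\text{ and }x_k\text{ precedes }b,\\ \sum_{l=k}^{t(R)}\eta_l\,(e_{x_l}-e_{z(R)})&\text{if }t(R)\ge k\text{ and }b\text{ precedes }x_k,\end{cases}$$
and
$$g=\frac1{2m}\mathbf 1+\frac12G+\varepsilon h.$$
For small $\varepsilon>0$ this is a rule. Apart from the coordinate $x_{m-1}$,
$$g(P)-g(Q)=\varepsilon\Big(e_{x_k}-re_b-\sum_{l=k+1}^{m-2}\eta_le_{x_l}\Big).\tag{4}$$

Consider a triple $(R,R',K)$ with $1\le K\le m-1$. Put $w=w_r^{R,K}$, and call $w\cdot(g(R)-g(R'))$ the *slack* of the triple. Let $T$ be the set of the first $K$ objects of $R$. Put $\tau=|T\setminus\{b\}|$ and $t=\min\{\tau,t(R)\}$.

**Lemma 4.** For all small $\varepsilon>0$, a triple with negative slack has the following properties.

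- The object $b$ has position $k$ in $R'$ and some position $p>k$ in $R$.
- We have $k\le t\le m-2$, and both $R^-$ and $R'^-$ begin with $x_1,\dots,x_t$.
- The slack equals
$$\varepsilon\Big(r^k-r\,w(b)-\sum_{l=k+1}^t\eta_l\,w(x_l)\Big).\tag{5}$$

Note that in (5), $w(x_l)=r^l$ for $l<p$ and $w(x_l)=r^{l+1}$ for $l\ge p$.

*Proof.* We have
$$w\cdot(G(R)-G(R'))=\frac1{|E|}\sum|w(x)-w(y)|,$$
where the sum is over the pairs $\{x,y\}\in E$ that $R$ and $R'$ rank differently. Since $r<1$, this is positive if one such pair meets $T$. There are finitely many triples, so for small $\varepsilon$ all triples of this kind have positive slack. We may therefore assume:

$(*)$ $R$ and $R'$ agree on every pair in $E$ that meets $T$.

The slack is then $\varepsilon\,w\cdot(h(R)-h(R'))$. Every pair not containing $b$ lies in $E$, so $R^-$ and $R'^-$ have the same first $\tau$ objects in the same order. In particular $t=\min\{\tau,t(R')\}$.

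*Case 1: $\tau<k$.* Both $h(R)$ and $h(R')$ vanish on $T\setminus\{b\}$. If $b\in T$, then fewer than $k$ objects precede $b$ in $R$, so $h_b(R)=0\ge h_b(R')$. The slack is nonnegative.

*Case 2: $\tau\ge k$ and $t<k$.* Here $h(R)=h(R')=0$.

*Case 3: $t\ge k$, and $R,R'$ agree on $\{b,x_k\}$.* If $\tau=m-1$, then $R^-=R'^-$ and $h(R)=h(R')$. Otherwise $z(R),z(R')\notin T$, and the definition of $h$ shows that $h(R)$ and $h(R')$ agree on $T$. The slack is zero.

*Case 4: $t\ge k$, and $R,R'$ disagree on $\{b,x_k\}$.* In one of the two orders, $b$ follows $x_1,\dots,x_k$. By $(*)$, it follows $x_1,\dots,x_{k-1}$ in the other order too, so there it has position exactly $k$.

If $\tau=m-1$, then $b$ is last in $R$ and has position $k$ in $R'$. The pair $\{b,x_{m-1}\}\in E$ then violates $(*)$. Hence $\tau\le m-2$, and $z(R),z(R')\notin T$.

If $b$ has position $k$ in $R$, the slack divided by $\varepsilon$ is
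$$\sum_{l=k}^t\eta_lr^{l+1}+r\cdot r^k=\sum_{l=k+1}^t\eta_lr^{l+1}\ge0.$$
Otherwise $b$ has position $k$ in $R'$, and the slack is (5). ∎

**Proof of sharpness in Theorem 3.** The case $r=1$ is trivial. For $r<1$, take $k=1$, $d=2$, $\eta_2=(1-r^2)/r^2$, and $\eta_l=0$ for $l>2$.

Suppose a triple with $R,R'$ at distance one had negative slack. Then $p=2$, and (5) is at least $\varepsilon(r-r^3-\eta_2r^3)=0$, a contradiction. So $g$ is $r$-local.

Now suppose $g$ is $s$-PSP, and use (4). The constraint $\mathrm{IC}_s(Q,P)$ with $K=2$ gives $rs-s^2\ge0$, so $s\le r$. The constraint $\mathrm{IC}_s(P,Q)$ with $K=3$ gives $s-\eta_2s^2-rs^3\ge0$, so $F_2(s)\ge0$. Hence $s\le\varphi(r)$. ∎

**Proof of Theorem 2.** Let $\theta=(1-r^{d+1})/r^{d-1}$, and let $\theta'>0$ be a small number chosen below. For $k<l\le m-2$ set
$$\eta_l=\theta\,\mathbf 1[l=k+d-1]+\theta'\,\mathbf 1[l=m-2].$$
The two indices may coincide. The bracket in (5) equals $V-\theta'w(x_{m-2})\mathbf 1[t=m-2]$, where
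$$V=r^k-r\,w(b)-\theta\,w(x_{k+d-1})\,\mathbf 1[t\ge k+d-1].$$

If $p<k+d$, then by (2),
$$V\ge r^k(1-r^2-\theta r^d)=r^k(1-r)\big(1-r^2-\dots-r^{d+1}\big)>0.$$
If $p\ge k+d$, then
$$V\ge r^k-r\,w(b)-\theta r^{k+d-1}=r^{k+d+1}-r\,w(b)\ge0.$$
In this second case, $V\ge r^{k+d+1}(1-r)$ unless $p=k+d\le K$.

Choose $\theta'$ smaller than both positive lower bounds, and then choose $\varepsilon$ small. Negative slack now requires $t=m-2$ and $p=k+d\le K$. These conditions force $(R,R',K)=(P,Q,m-1)$. By (4), that triple has slack $-\varepsilon\theta'w(x_{m-2})<0$. This proves part 1.

For part 2, let $R,R'$ have distance less than $d$. They agree on some pair $\{b,x_l\}$ with $k\le l\le k+d-1$. Let $H$ be the strategyproof rule that awards the higher-ranked object of this pair, and put
$$g'(\cdot)=g(\cdot)+\frac1{4m}\big(H(\cdot)-H(R)\big).$$
For small $\varepsilon$ this is a rule, and it agrees with $g$ at $R$ and $R'$. No slack decreases. The slack of $(P,Q,m-1)$ increases by $(r^l-r^{k+d})/(4m)$, which is positive and independent of $\varepsilon$. So $g'$ is $r$-PSP for small $\varepsilon$. One choice of $\varepsilon$ serves all of the finitely many pairs $R,R'$. ∎

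## 5. The degree of two standard mechanisms

### Probabilistic serial

Under the probabilistic serial mechanism PS [5], each agent eats her best available object at unit speed during the time interval $[0,1]$.

Mennle and Seuken [1] proved that $\rho(\mathrm{PS})>0$ in each setting, and computed it in some settings with $m\le4$. They report that Abächerli [7] proved an analytical lower bound, and convergence to 1 as capacities grow. Kojima and Manea [6] proved that truth-telling is dominant when all capacities are at least $cU/\Delta$. Here $c\approx1.763$, $U$ is the range of the agent's utilities and $\Delta$ is their smallest gap. Wang, Wei and Zhang [8] bounded the multiplicative gain from misreporting by $3/2$.

Nguyen [9] recently gave a large-market condition for truth-telling under polymatroid constraints. I have not compared the constants in [7] and [9] with those below, so the sufficient condition in part (a) may overlap with their results.

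**Theorem 4.** Consider an agent with true order $(j_1,\dots,j_m)$ and utility $u$, normalized by $u(j_m)=0$.

(a) Truth-telling is dominant for her under PS if
$$u(j_{k+1})\le\frac{q_{j_k}}{q_{j_k}+1}\,u(j_k)\qquad\text{for all }k<m.\tag{6}$$

(b) If $q_{j_m}\ge n\ge1+3\sum_{k<m}q_{j_k}$, then (6) is also necessary.

(c) Let $q\le q'$ be the two smallest capacities. In every setting $\rho(\mathrm{PS})\ge q/(q+1)$, with equality if $n\ge(q+1)(1+q'/q)$.

In particular, with unit capacities $\rho(\mathrm{PS})=1/2$ for all $m\ge n\ge4$. Part (c) gives every value plotted for PS in [1, Figure 2] except the one for $n=3$. Condition (6) holds as soon as $q\ge U/\Delta-1$, which improves the bound of [6].

*Proof of (a).* As in [6], we compare exhaustion times in two runs. Call the agent $i$, and label the objects $1,\dots,m$ in her true order. Let $x$ and $y$ be her lotteries under the truth and under a misreport. Put $\ell_j=(x_j-y_j)^+$ and $\gamma_j=(y_j-x_j)^+$.

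Let $T_j$ and $T'_j$ be the exhaustion times of $j$ in the two runs, taken to be 1 if $j$ is not exhausted earlier. In the truthful run, an agent $i'$ receives $(T_j-\sigma_{i'j})^+$ of object $j$. Here $\sigma_{i'j}$ is the largest $T_l$ over objects $l$ that she ranks above $j$, or 0 if there are none. The same formula holds in the other run with $T'$.

We claim that
$$T'_j-T_j\le\sum_{l:\,T_l\le T_j}\frac{\ell_l}{q_l}.\tag{7}$$
Use induction in increasing order of $T_j$. Put $B=\sum_{l:\,T_l<T_j}\ell_l/q_l$ and $\zeta=T'_j-T_j-B$. It suffices to show $\zeta\le\ell_j/q_j$, so assume $\zeta>0$.

Then $T_j<1$. So in the truthful run $j$ is exhausted, and each of its consumers receives less than one unit of it. It therefore has at least $q_j+1$ consumers, and at least $q_j$ of them differ from $i$.

For such a consumer $i'$, every object $l$ that she ranks above $j$ has $T_l<T_j$. By induction, $T'_l\le T_l+B$. Hence her share of $j$ is larger by at least $\zeta$ in the second run. Agents who received none of $j$ cannot receive less. The capacity constraint now gives $x_j-y_j\ge q_j\zeta$, which proves (7).

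Fix $K$ and put $t=\max_{j\le K}T_j=\sum_{j\le K}x_j$. If $l>K$ and $T_l\le t$, then $x_l=0$, so $\ell_l=0$. By (7),
$$\sum_{j\le K}y_j\le\max_{j\le K}T'_j\le\sum_{j\le K}x_j+\sum_{j\le K}\frac{\ell_j}{q_j}.$$
Equivalently, $\sum_{j\le K}\gamma_j\le\sum_{j\le K}(1+1/q_j)\ell_j$.

Apply this inequality at the largest $K'\le K$ with $\gamma_{K'}>0$, where $\ell_{K'}=0$. We get
$$\sum_{j\le K}\gamma_j\le\sum_{j<K}(1+1/q_j)\,\ell_j,$$
which is trivial if there is no such $K'$. Multiply by $u(K)-u(K+1)\ge0$ and sum over $K<m$. Using (6),
$$\sum_ju(j)\gamma_j\le\sum_{j<m}u(j+1)(1+1/q_j)\,\ell_j\le\sum_ju(j)\ell_j.$$
Thus $u\cdot y\le u\cdot x$. ∎

*Proof of (b).* Suppose (6) fails at $a=j_k$ and $b=j_{k+1}$. Then $u(b)>0$, so $b\ne j_m$. Let $q_a$ other agents rank $a$ first and $2q_b$ rank $b$ first. For each $j\notin\{a,b,j_m\}$, let $3q_j$ agents rank $j$ first. All these agents rank $j_m$ second, and any remaining agents rank it first.

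The object $j_m$ is always available. Objects outside $\{a,b,j_m\}$ are gone by time $1/3$. Without $i$, the object $b$ lasts until time $1/2$, and $a$ lasts at least that long even with $i$.

Agent $i$ finishes $j_1,\dots,j_{k-1}$ at some time $t_0\le1/3$. If truthful, she then receives $(1-t_0)q_a/(q_a+1)$ of $a$, and afterwards only $j_m$. If she swaps $a$ and $b$, she receives some amount $\gamma>0$ of $b$, then $(1-t_0-\gamma)q_a/(q_a+1)$ of $a$, and afterwards only $j_m$. Her gain is $\gamma\big(u(b)-\frac{q_a}{q_a+1}u(a)\big)>0$. ∎

*Proof of (c).* The lower bound follows from (a). For equality, let $a$ and $b$ have capacities $q$ and $q'$, and put $p=n-q-1$. The hypothesis gives $q'/p\le q/(q+1)$. Let $i$ have true order $(a,b,\dots)$. Let $q$ other agents rank $a$ first, and let the remaining $p$ agents rank $b$ first and $a$ last.

These $p$ agents never eat $a$. While $a$ is available, at most $p+1$ agents eat the other objects, whose total capacity is at least $n-q=p+1$. So those objects cannot all be exhausted before time 1 while $a$ remains.

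If truthful, $i$ therefore receives $q/(q+1)$ of $a$ and none of $b$. If she swaps $a$ and $b$, she receives $\gamma=q'/(p+1)$ of $b$ and $(1-\gamma)q/(q+1)$ of $a$. Inequality (1) with $K=2$ forces $r\le q/(q+1)$. ∎

### Adaptive Boston

Under the adaptive Boston mechanism ABM, in each round every unassigned agent applies to her best object with remaining capacity. Applicants are accepted permanently, up to capacity, according to a single uniformly random priority order.

In the computations of [1] for $m=3,4$, the degree of ABM stays constant as capacities grow. For $m\ge5$ it decays exponentially.

**Proposition 5.** If $m\ge5$, all capacities equal $q$, and $n=mq$, then
$$\rho(\mathrm{ABM})\le\frac{(3/m)^{q+1}}{1-(4/m)^{q+1}}.$$

*Proof.* Take distinct objects $o,o',a,b$. Agent $i$ has true order $(o,a,b,\dots)$, and $q$ other agents also rank $o$ first. Call these $q+1$ agents the first group. The remaining agents, at least $3q$ in number, form the second group and report $(o',a,b,\dots)$.

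Compare the truth with the report $(o,b,a,\dots)$. Both give $i$ the object $o$ unless she has the lowest priority in the first group. Condition on that event. The misreport then gives her $b$ surely.

Let $\pi_a$ and $\pi_b$ be her conditional probabilities of $a$ and $b$ under the truth. She gets $a$ exactly when fewer than $2q$ agents of the second group precede her. She gets $a$ or $b$ exactly when fewer than $3q$ do. These events say that the whole first group lies within the first $3q$, respectively $4q$, priority positions.

The positions of the first group form a uniformly random $(q+1)$-subset of the $mq$ positions. Hence $\pi_a\le(3/m)^{q+1}$ and $\pi_b\le(4/m)^{q+1}$. Inequality (1) with $K=3$ gives $r\le\pi_a/(1-\pi_b)$. ∎

## References

1. T. Mennle and S. Seuken. Partial strategyproofness: Relaxing strategyproofness for the random assignment problem. *Journal of Economic Theory* 191 (2021). arXiv:1401.3675.
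2. T. Mennle and S. Seuken. Local sufficiency for partial strategyproofness. arXiv:2007.07088.
3. G. Carroll. When are local incentive constraints sufficient? *Econometrica* 80 (2012), 661–686.
4. W. J. Cho. Incentive properties for ordinal mechanisms. *Games and Economic Behavior* 95 (2016), 168–177.
5. A. Bogomolnaia and H. Moulin. A new solution to the random assignment problem. *Journal of Economic Theory* 100 (2001), 295–328.
6. F. Kojima and M. Manea. Incentives in the probabilistic serial mechanism. *Journal of Economic Theory* 145 (2010), 106–123.
7. D. Abächerli. Master's thesis, 2017, as cited in [1].
8. Z. Wang, Z. Wei and J. Zhang. Bounded incentives in manipulating the probabilistic serial rule. *Proceedings of AAAI* (2020). arXiv:2001.10640.
9. T. Nguyen. What makes a market large? arXiv:2612.06241.
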